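\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,xcolor,fullpage,hyperref}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\def\CC{\mathbb{C}}\def\QQ{\mathbb{Q}}\def\ZZ{\mathbb{Z}}\def\KK{\mathbb{K}}\def\bA{\mathbb{A}}
\def\fG{\mathfrak{G}}\def\fS{\mathfrak{S}}
\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}\def\cF{\mathcal{F}}\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}\def\cQ{\mathcal{Q}}\def\cS{\mathcal{S}}\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}\def\cY{\mathcal{Y}}\def\cZ{\mathcal{Z}}
\def\Hom{\operatorname{Hom}}\def\End{\operatorname{End}}\def\Fl{\operatorname{Fl}}
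\def\pr{\operatorname{pr}}\def\gr{\operatorname{gr}}
\def\quand{\quad\text{and}\quad}

\begin{document}
\title{An enumerative interpretation of $K$-theoretic Schubert structure constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brion proved that products of Grothendieck polynomials expand positively, by identifying the coefficients with dimensions of cohomology groups. We show that all of these coefficients count points. Each is the Euler number of an explicit vector bundle on a resolved intersection of Schubert varieties. It equals the number of tame solutions of a system with one equation for each inversion of a permutation. In cohomological degree this is the classical count of flags. The proof uses no cohomology vanishing theorem, and its main ingredient is a dimension estimate for filtered representations of quivers. As an application, we obtain a determinantal vanishing test that extends Purbhoo's criterion to $K$-theory and is exact for $312$-avoiding permutations.
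\end{abstract}

\section{Introduction}

The coefficients in a product of Schubert polynomials
\begin{equation}\label{coh-eq}
\fS_{u_1}\fS_{u_2}\cdots \fS_{u_r}=\sum_w c^w_{u_1\cdots u_r}\,\fS_w
\end{equation}
are nonnegative for a concrete reason. Each is the number of complete flags in an intersection of $r+1$ Schubert cells in general position \cite{Kleiman}.

In $K$-theory, the Schubert polynomials give way to the \defn{Grothendieck polynomials} $\fG^{(\beta)}_w$ of \cite{FK,LS}, and \eqref{coh-eq} becomes
\begin{equation}\label{k-eq}
\fG^{(\beta)}_{u_1}\fG^{(\beta)}_{u_2}\cdots \fG^{(\beta)}_{u_r}=\sum_w c^w_{u_1\cdots u_r}\,\beta^{d}\,\fG^{(\beta)}_w
\qquad\text{where } d=\ell(w)-\sum_{k=1}^r\ell(u_k).
\end{equation}
Buch \cite{Buch} conjectured that these integers are still nonnegative, and Brion \cite{Brion} proved this using the Kawamata--Viehweg vanishing theorem. When $d>0$ the corresponding intersection of Schubert cells has dimension $d$, so there is no evident finite set to count.

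Such constants govern the Hopf algebras that arise from $K$-theory. Those in \eqref{k-eq} include the product and coproduct constants of the bialgebra of stable Grothendieck polynomials \cite{Buch,LP}. Marberg \cite{M1} studies the shifted analogues of this bialgebra, asks what their structure constants count, and points out the difficulty of getting such information from geometry. The positivity of the shifted coproduct constants has since been proved \cite{M2}. For \eqref{k-eq}, counting rules are known in special cases, including Grassmannians \cite{Buch}, flag varieties with at most three steps \cite{KZJ1}, and permutations with separated descents \cite{KZJ3}. We know of no earlier interpretation of the general coefficient as the size of a naturally occurring set. The purpose of this article is to supply one.

To state it, fix $u_1,\dots,u_r,w\in S_n$. Let $E$ be the standard flag in $\CC^n$, and let $X^\circ_p(E)$ be the Schubert cell of dimension $\ell(p)$ for $p\in S_n$. Choose flags $E^1,\dots,E^r$ and complex numbers $\lambda^k_{im}$ and $b_{lm}$. We assume these are \defn{generic}, meaning that the numbers, together with the entries of matrices representing the flags, are algebraically independent over $\QQ$.

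\begin{definition}
A \defn{decorated flag} is a pair $(F,a)$ consisting of a flag and a family of vectors
\[
F\in X^\circ_w(E)\cap\bigcap_{k=1}^r X^\circ_{w_0u_k}(E^k)
\quand
a^k_i\in F_i\cap E^k_{n-u_k(i+1)}\quad\text{for $1\le k\le r$ and $1\le i<n$.}
\]
For $1\le m\le n$ we then set $v_m:=\sum_{k}\sum_{i\le m}\lambda^k_{im}a^k_i\in F_m$.
\end{definition}

The decorated flags form a smooth variety that is empty or has dimension $\ell(w)$. Writing $v[h]$ for the $h$th coordinate of a vector, we impose one equation for each inversion of $w$:
\begin{equation}\label{sys-eq}
v_m[w(l)]=\epsilon_m b_{lm}\qquad\text{for all $l<m$ with $w(l)>w(m)$.}
\end{equation}
Here $\epsilon_2\ll\epsilon_3\ll\dots\ll\epsilon_n$ are infinitesimal. Formally, let $\KK_n:=\CC$, let $\KK_{m-1}$ be the field of Puiseux series in $\epsilon_m$ over $\KK_m$, and solve \eqref{sys-eq} over $\KK_1$. Let $\Omega_m$ be the Grassmannian Schubert cell containing $F_m$ for all $F\in X_w^\circ(E)$.

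\begin{definition}
A solution of \eqref{sys-eq} is \defn{tame} if
$\lim_{\epsilon_m\to0}\cdots\lim_{\epsilon_3\to0}\lim_{\epsilon_2\to 0}F_m\in\Omega_m$ for all $2\le m\le n$.
\end{definition}

\begin{theorem}\label{main-thm}
The system \eqref{sys-eq} has finitely many solutions, all of multiplicity one, and the number of tame solutions is $c^w_{u_1\cdots u_r}$.
\end{theorem}

When $d=0$, each flag in the intersection has exactly one decoration solving \eqref{sys-eq}, and this solution is tame. Thus Theorem~\ref{main-thm} extends the classical interpretation of \eqref{coh-eq}. It also gives a new proof of Brion's positivity for \eqref{k-eq}.

\begin{example}
Let $u_1=213$, $u_2=132$, and $w=321$. The only nonzero vectors are $a^1_1\in E^1_2$ and $a^2_2\in E^2_1$, and generically these determine $F$. The three equations are linear and have one solution, which is tame. This accounts for the last term in
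$\fG^{(\beta)}_{213}\fG^{(\beta)}_{132}=\fG^{(\beta)}_{312}+\fG^{(\beta)}_{231}+\beta\fG^{(\beta)}_{321}$.
\end{example}

\begin{example}\label{wild-ex}
Let $u_1=3124$, $u_2=1324$, and $w=4312$, so that $c^w_{u_1u_2}=0$. The unknowns are two proportional vectors $a^1_1,a^1_2\in E^1_2$ and a vector $a^2_2\in E^2_2$. Three of the equations determine the fourth coordinates of these vectors. The other two are then linear in $a^2_2[3]$ and the slope of $F_1$. There is one solution, but it is not tame, since $F_3$ tends to a subspace containing $E_2$.
\end{example}

Theorem~\ref{main-thm} is an enumerative statement, and we do not obtain a rule in terms of tableaux or puzzles. It also concerns only type A, so it does not cover the shifted constants in \cite{M1}.

The article is organized as follows. Section~\ref{prelim-sect} fixes our conventions. Section~\ref{chern-sect} writes $c^w_{u_1\cdots u_r}$ as a Chern number of a difference of two vector bundles. This uses an elementary identification of $K$-theory with cohomology, in the same spirit as the exceptional isomorphism of Berget, Eur, Spink, and Tseng \cite{BEST}. The resulting formula has terms of both signs.

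Section~\ref{quiver-sect} proves the dimension estimate that removes the signs. The method descends from the study of general quiver representations by Schofield \cite{Schofield} and Crawley-Boevey \cite{CB}, and from Belkale's proof of the Horn conjecture \cite{Belkale}. Those arguments concern a single subrepresentation, whereas we need flags of subrepresentations.

Section~\ref{count-sect} shows that the difference of bundles is an actual vector bundle of rank $d$ (Theorem~\ref{euler-thm}) and deduces Theorem~\ref{main-thm}. It ends with a determinantal vanishing test (Corollary~\ref{jac-cor}) and some open problems. When $d=0$ the test reduces to the tangent space criterion of Purbhoo \cite{Purbhoo}, which Pak and Robichaux \cite{PR} used to decide vanishing in randomized polynomial time.

\section{Preliminaries}\label{prelim-sect}

We abbreviate $c:=c^w_{u_1\cdots u_r}$ and $p_k:=w_0u_k$, so that $n-u_k(m)=p_k(m)-1$. We also set $E^0:=E$ and $V:=\CC^n$.

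\subsection{Flags}

The \defn{level} of a nonzero vector relative to a flag $E$ is the least $h$ such that $E_h$ contains it. The vectors in an $m$-dimensional subspace have exactly $m$ different levels. A flag $F$ has \defn{position} $p\in S_n$ relative to $E$ if the levels of $F_m$ are $p(1),\dots,p(m)$ for all $m$. Equivalently,
\[\dim(F_i\cap E_h)=r_p(i,h):=|\{l\le i: p(l)\le h\}|.\]
These flags form the cell $X^\circ_p(E)$ in the flag variety $\Fl$. Its closure $X_p(E)$ consists of the flags whose position $q$ satisfies $q\le p$ in Bruhat order, which means that $r_q\ge r_p$. The cell $\Omega_m$ consists of the subspaces with levels $w(1),\dots,w(m)$.

\begin{lemma}\label{bruhat-lem}
Let $0=I_0\subseteq I_1\subseteq\dots\subseteq I_n\subseteq V$ be subspaces and set $\theta(m,h):=\dim (I_m+E_h)/E_h$. If $q\le p$ then
\[
\sum_{m=1}^n\theta(m-1,q(m)-1)\le\sum_{m=1}^n\theta(m-1,p(m)-1)
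\quand
\sum_{m=1}^n\theta(m,q(m))\le\sum_{m=1}^n\theta(m,p(m)).
\]
If the second inequality is an equality, and $h$ is a level of $I_s$ but not of $I_{s-1}$, then $r_q(s-1,h-1)=r_p(s-1,h-1)$.
\end{lemma}

\begin{proof}
The number $\theta(m,h)$ counts the levels of $I_m$ that exceed $h$. Consider the pairs $(s,h)$ such that $h$ is a level of $I_s$ but not of $I_{s-1}$. Such a pair contributes $|\{m>s:p(m)\le h\}|=h-r_p(s,h)$ to the first sum for $p$. It contributes $|\{m\ge s:p(m)<h\}|=h-1-r_p(s-1,h-1)$ to the second. The claims follow since $r_q\ge r_p$.
\end{proof}

\subsection{Grothendieck polynomials}

Set $\beta=1$ and write $\fG_u:=\fG^{(1)}_u\in\ZZ[y_1,y_2,\dots]$. Let $\partial_i$ be the usual divided difference and let $\pi_if:=\partial_i((1+y_{i+1})f)$. We use the following facts from \cite{FK,LS}. The polynomials $\fG_u$ for $u\in S_\infty$ are a basis, with $\fG_{w_0}=y_1^{n-1}y_2^{n-2}\cdots y_{n-1}$ and $\fG_u(0)=\delta_{u,1}$. Moreover, $\pi_i\fG_u$ is $\fG_{us_i}$ if $us_i<u$ and is $-\fG_u$ otherwise.

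Let $\bar\pi_i:=\pi_i+1$. If $us_i>u$, then the coefficient of $\fG_u$ in $\bar\pi_if$ is the coefficient of $\fG_{us_i}$ in $f$. Therefore, for any reduced word $w=s_{i_1}\cdots s_{i_\ell}$, we have
\begin{equation}\label{coef-eq}
c=\big(\bar\pi_{i_1}\cdots\bar\pi_{i_\ell}(\fG_{u_1}\cdots\fG_{u_r})\big)(0).
\end{equation}

\subsection{Bott--Samelson varieties}

Fix a reduced word $p=s_{i_1}\cdots s_{i_\ell}$. Its \defn{Bott--Samelson variety} $Z$ consists of the sequences of flags $E=F^0,F^1,\dots,F^\ell=F$ in which $F^t$ and $F^{t-1}$ can differ only in dimension $i_t$. This is a tower of $\mathbb{P}^1$-bundles. The map $\rho:Z\to\Fl$ recording $F$ has image $X_p(E)$ and is an isomorphism over $X_p^\circ(E)$.

Let $x_i:=-c_1(F_i/F_{i-1})\in H^*(\Fl)$, and write $\mathsf c(\cdot)$ for the total Chern class, so that $\mathsf c(F_i/F_{i-1})=1-x_i$. The class of a point is $x_1^{n-1}\cdots x_{n-1}$. The operator $\partial_i$ in the $x$-variables is pushforward followed by pullback along the $\mathbb P^1$-bundle that forgets $F_i$.

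\section{Chern numbers}\label{chern-sect}

Send $y_i\mapsto x_i/(1-x_i)\in H^*(\Fl)$ and write $\widetilde\fG_u$ for the image of $\fG_u$. Since $1+y_i=(1-x_i)^{-1}$ and $y_i-y_{i+1}=(x_i-x_{i+1})(1+y_i)(1+y_{i+1})$, our operators become
\[
\pi_if=\partial_i\big((1-x_i)f\big)\quand \bar\pi_if=(1-x_{i+1})\,\partial_if,
\]
where $\partial_i$ now refers to the $x$-variables. Also $\widetilde\fG_{w_0}$ is the class of a point. Hence, if $Z$ belongs to a reduced word for $w_0u$, then
\begin{equation}\label{bs1-eq}
\widetilde\fG_u=\rho_*\prod_t \mathsf c\big(F^{t-1}_{i_t}/F^{t-1}_{i_t-1}\big).
\end{equation}
Similarly, if $Z$ belongs to a reduced word for $w$, then all $f\in H^*(\Fl)$ satisfy
\begin{equation}\label{bs2-eq}
(\bar\pi_{i_1}\cdots\bar\pi_{i_\ell}f)(0)=\int_Z\rho^*f\cdot\prod_t \mathsf c\big(F^{t-1}_{i_t+1}/F^{t-1}_{i_t}\big).
\end{equation}
For suitable words these products telescope.

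\begin{lemma}\label{tele-lem}
Let $u,w\in S_n$ and $p=w_0u$.
\begin{enumerate}
\item[(a)] Some Bott--Samelson variety for $p$ carries vector bundles $N_i\subseteq F_i\cap E_{p(i+1)-1}$ for $1\le i<n$, with equality over $X^\circ_p(E)$, such that the product in \eqref{bs1-eq} is $\prod_i \mathsf c(N_i)^{-1}$.
\item[(b)] Some Bott--Samelson variety for $w$ carries vector bundles $W_m\supseteq F_m+E_{w(m)}$ for $1\le m\le n$, with equality over $X^\circ_w(E)$, such that the product in \eqref{bs2-eq} is $\prod_m \mathsf c(W_m/E_{w(m)})$.
\end{enumerate}
All of these are subbundles of the trivial bundle $V$.
\end{lemma}

\begin{proof}
For (a), build $p$ from the identity in stages $m=n,\dots,2$. Stage $m$ moves the value $p(m)$ from its current position $k$ to position $m$, using $s_k,s_{k+1},\dots,s_{m-1}$. Let $G$ and $G'$ be the flags before and after this stage. They agree in dimensions less than $k$, so in the Grothendieck group the stage contributes
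\[
\sum_{i=k}^{m-1}(G_i-G'_{i-1})=\sum_{i=1}^{m-1}G_i-\sum_{i=1}^{m-2}G'_i-G_{k-1}.
\]
Set $N_{m-1}:=G_{k-1}$. Summing over $m$ leaves $-\sum_iN_i$ plus a trivial bundle.

For (b), use stages $m=1,\dots,n$. Stage $m$ moves the value $w(m)$ from its current position $k$ to position $m$, using $s_{k-1},s_{k-2},\dots,s_m$. Now $G$ and $G'$ agree in dimensions at least $k$, and the stage contributes
\[
\sum_{i=m}^{k-1}(G'_{i+1}-G_i)=\sum_{i=m+1}^nG'_i-\sum_{i=m}^nG_i+G_k.
\]
Set $W_m:=G_k$. Summing over $m$ leaves $\sum_mW_m-\sum_iE_i$.

The asserted equalities of subspaces are clear at the coordinate flag in the open cell. They hold on the whole cell because it is one orbit of the stabilizer of $E$. The containments follow by continuity.
\end{proof}

Let $R$ be the fiber product over $\Fl$ of the variety in (b) for $(w,E)$ and the varieties in (a) for $(p_k,E^k)$, where $1\le k\le r$. By Kleiman's theorem \cite{Kleiman}, this product is transverse. Thus $R$ is a smooth projective variety that is empty or of pure dimension $d$, and the intersection $R^\circ$ of the open cells is dense in it. On $R$ define
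\[
N:=\bigoplus_{k,i}N^k_i\quand \cW:=\bigoplus_{m=1}^n \cW_m\quad\text{where }\cW_m:=W_m/E_{w(m)}.
\]
The rank of $N$ is $\sum_k\ell(u_k)$, and the total space of $N$ over $R^\circ$ is the variety of decorated flags. The rank of $\cW_m$ is
\[\iota_m:=|\{l<m:w(l)>w(m)\}|,\]
so $\cW$ has rank $\ell(w)$. Combining \eqref{coef-eq}, \eqref{bs1-eq}, \eqref{bs2-eq}, and Lemma~\ref{tele-lem} gives the following.

\begin{proposition}\label{chern-prop}
We have $c=\int_R \mathsf c(\cW)/\mathsf c(N)$.
\end{proposition}

Since $v_m\in F_m\subseteq W_m$, there is a map of vector bundles
\[
\Phi:N\to\cW\qquad\text{given by}\qquad a\mapsto\big(v_m+E_{w(m)}\big)_{1\le m\le n}.
\]
We must show that $\Phi$ has full rank at every point of $R$. We must also control the zeros of certain sections of its cokernel. Both tasks depend on the next section.

\section{Filtered representations of quivers}\label{quiver-sect}

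Here we work over any algebraically closed field of characteristic zero.

\subsection{Chains}

A \defn{chain} is a sequence of linear maps $C_1\to C_2\to\dots\to C_n$ between finite-dimensional vector spaces. We write $\Hom(C,C')$ for the space of maps of chains. A \defn{filtered space} is a chain of injections. If $C$ is a filtered space, then $\Hom(C,C')\cong\bigoplus_i\Hom(\gr_iC,C'_i)$, so $\Hom(C,-)$ is exact. Dually, if $C'$ is a chain of surjections then $\Hom(-,C')$ is exact.

Fix a finite quiver. Let $A$ be a filtered representation, given by filtered spaces $A_x$ at the vertices and filtered maps $\phi$ on the arrows. Let $X$ be any chain of representations, with maps $\mu$ on the arrows. Define a complex $\cH(A,X)$ in degrees $0$ and $1$ by
\[
\partial:\bigoplus_x\Hom(A_x,X_x)\to\bigoplus_{x\to y}\Hom(A_x,X_y),\qquad(\partial h)_{x\to y}=\mu h_x-h_y\phi.
\]
Let $\langle A,X\rangle$ be its Euler characteristic. We will often use the fact that, for such two-term complexes, the property $H^1=0$ passes to quotients and extensions and implies $\chi\ge0$.

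Now let $M$ be an ordinary representation, viewed as a constant chain. Let $\cF$ be the variety of filtrations $B_1\subseteq\dots\subseteq B_n=M$ by subrepresentations with some fixed dimension vectors. Define
\[
\cZ:=\{(B,f): B\in\cF\text{ and $f:A\to B$ is a map of filtered representations}\}.
\]
Keeping the underlying spaces of $A$ and $M$ fixed, let $T$ be the affine space of all choices of arrow maps $(\phi,\mu)$. The group $G:=\prod_x\operatorname{Aut}(A_x)\times\operatorname{GL}(M_x)$ acts on $T$. It also acts on the tuples $(B_x,f_x)_x$ consisting of a filtration and a filtered map at each vertex. The second action has finitely many orbits, as two parabolic subgroups have finitely many orbits on a space of matrices. These orbits divide $\cZ$ into finitely many \defn{strata}.

\subsection{A dimension estimate}

For $(B,f)\in\cZ$, let $fA$ be the filtered representation with $(fA)_i=f(A_i)$. Let $\cB\subseteq\cH(A,B)$ be the subcomplex whose components are the spaces $\Hom(B_x,B_y)\circ f_x$. An \defn{intermediate chain} is a chain of subrepresentations $I$ with $f(A_i)\subseteq I_i\subseteq B_i$ for all $i$. For such a chain define
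\[
\cN(I):=\frac{\cH(A,I)+\cB}{\cB}\quand \cC(I):=\frac{\cH(A,I)+\cB}{\cH(A,I)}\subseteq\cH(A,B/I).
\]
We say that $I$ is \defn{unobstructed} if $H^1(\cN(I))=0$.

\begin{proposition}\label{dim-prop}
There is a dense, open, $G$-stable subset of $T$, defined over $\QQ$, on which the following hold for all $(B,f)\in\cZ$.
\begin{enumerate}
\item[(a)] The chain $fA$ is unobstructed.
\item[(b)] If $I$ is a maximal unobstructed intermediate chain, then the stratum of $(B,f)$ has dimension at most $\dim\cF+\langle A,I\rangle$.
\item[(c)] If $I$ is any intermediate chain, then $\{B'\in\cF:I\subseteq B'\}$ has dimension at least $\dim\cF-\langle I,M/B\rangle$ at $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(\phi,\mu)$ vary in $T$. The total space of $\cF$ is then a vector bundle over a product of flag varieties. The total space of each stratum is a homogeneous vector bundle over the corresponding orbit $\mathbb O$. All of these spaces are smooth and irreducible, so we may restrict to the open subset of $T$ over which they are all smooth. There $H^1(\cH(B,M/B))=0$, and $\cF$ is smooth of dimension $\langle B,M/B\rangle$.

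(a) The total space of the stratum submerses onto $T$. Its tangent space is spanned by the action of the Lie algebra of $G$ and the directions along the fiber of the vector bundle. Hence any family of filtered maps $\dot\phi$ on the arrows can be written as
\[\dot\phi=\gamma_y\phi-\phi\gamma_x+\dot\phi',\]
where $\gamma_x\in\End(A_x)$ and $f_y\dot\phi'=\dot\mu f_x$ for some $\dot\mu\in\Hom(B_x,B_y)$. Then $f\dot\phi=-\partial(f\gamma)+\dot\mu f$. By exactness of $\Hom(A_x,-)$, every element of degree one in $\cH(A,fA)$ has the form $f\dot\phi$. Thus $H^1(\cN(fA))=0$.

(b) Let $\cX:=\cH(A,B)/(\cH(A,fA)+\cB)$. Its components are the spaces
\[
\cX_{xy}=\Hom(A_x,B_y)\big/\big(f_y\Hom(A_x,A_y)+\Hom(B_x,B_y)f_x\big).
\]
The orbit has dimension
\[\dim\mathbb O=\sum_x\big(\dim\Hom(B_x,M_x/B_x)+\dim\Hom(A_x,B_x)-\dim\cX_{xx}\big).\]
The vector bundle over it is defined by the equations $f\phi=\mu f$, so it has rank
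\[\sum_{x\to y}\big(\dim\Hom(A_x,A_y)+\dim\Hom(B_x,B_y)-\dim\Hom(A_x,B_y)+\dim\cX_{xy}\big).\]
Adding these and subtracting $\dim T$ shows that the stratum has dimension
\begin{equation}\label{stratum-eq}
\dim\cF+\langle A,B\rangle-\chi(\cX).
\end{equation}

We claim that $H^0(\cC(I))=0$. Otherwise there are $\psi_x\in\End(B_x)$ such that $\psi f$ does not lie in $\cH(A,I)$ but $\partial(\psi f)=(\mu\psi-\psi\mu)f$ does. Then $I':=I+\psi(fA)$ is an intermediate chain strictly containing $I$. Composition with $\psi$ preserves $\cB$, so it induces a linear map
\[\cN(fA)\to\cN(I')/\cN(I).\]
This map is surjective by exactness of $\Hom(A_x,-)$. It commutes with $\partial$, because if $h=f\gamma$ then $\partial(\psi h)-\psi\,\partial h=\partial(\psi f)\gamma$ lies in $\cH(A,I)$. By (a), we get $H^1(\cN(I')/\cN(I))=0$. Hence $I'$ is unobstructed, which contradicts maximality.

It follows that $\chi(\cC(I))\le0$. We also have $\chi(\cN(I)/\cN(fA))\ge0$ since $I$ is unobstructed. Therefore
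\[
\chi(\cX)=\chi\big(\cN(I)/\cN(fA)\big)+\langle A,B/I\rangle-\chi(\cC(I))\ge\langle A,B/I\rangle.
\]
Substituting this into \eqref{stratum-eq} proves (b).

(c) As $B'$ varies, $\cH(I,M/B')$ is a complex of vector bundles on $\cF$. The composite $I\to M\to M/B'$ is a section of $\ker\partial$ that vanishes exactly where $I\subseteq B'$. Restriction $\cH(B,M/B)\to\cH(I,M/B)$ is surjective, so $H^1(\cH(I,M/B))=0$. Thus, near $B$, the kernel of $\partial$ is a vector bundle of rank $\langle I,M/B\rangle$.
\end{proof}

\subsection{Star quivers}\label{star-sect}

Consider the quiver with central vertex $o$ and \defn{legs}
\[(k,1)\to(k,2)\to\dots\to(k,n)\to o\qquad\text{for }0\le k\le r.\]
Let $M$ have $M_o=V$ and $M_{(k,h)}=E^k_h$, with inclusions as its maps.

Fix $1\le j\le n$. We define $A$ using symbols $\alpha^k_i$ and $\gamma_m$, of filtration degrees $i$ and $m$ respectively. Here $1\le k\le r$, $1\le i<n$, and $1\le m\le j$, and we set $\alpha^k_i=0$ when $p_k(i+1)=1$.
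\begin{itemize}
\item The nonzero $\alpha^k_i$ are a basis of $A_o$.
\item For $k\ge1$, the subspace $A_{(k,h)}\subseteq A_o$ is spanned by the $\alpha^k_i$ with $p_k(i+1)-1\le h$.
\item The $\gamma_m$ with $w(m)\le h$ are a basis of $A_{(0,h)}$.
\end{itemize}
All arrows are inclusions, except that $A_{(0,n)}\to A_o$ sends $\gamma_m\mapsto\sum_k\sum_{i\le m}\lambda^k_{im}\alpha^k_i$.

At a general point of $T$, the maps of $M$ are injective and the maps of $A$ within the legs are split injections of filtered spaces. Moreover, $\bigoplus_{k\ge1}A_{(k,n)}\to A_o$ is a filtered isomorphism. Such a point is $G$-equivalent to a pair $(A,M)$ of the form just described. Hence Proposition~\ref{dim-prop} applies when the flags $E^k$ and the numbers $\lambda^k_{im}$ are generic.

A chain of subspaces $I_1\subseteq\dots\subseteq I_n\subseteq V$ determines a chain of subrepresentations of $M$, with $I_i\cap E^k_h$ at the vertex $(k,h)$. Call such chains \defn{saturated}. Fix $q_0,\dots,q_r\in S_n$. The flags $F$ having position $q_k$ relative to $E^k$ for all $k$ give saturated chains $B$. These form an open subset of one of the varieties $\cF$. For such a chain, a map $f:A\to B$ is the same as a family of vectors satisfying
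\begin{equation}\label{hom-eq}
a^k_i\in F_i\cap E^k_{p_k(i+1)-1}\quand v_m\in E_{w(m)}\text{ for }m\le j.
\end{equation}

\begin{lemma}\label{star-lem}
In this situation, any maximal unobstructed intermediate chain $I$ is saturated. If we set $\theta_k(m,h):=\dim(I_m+E^k_h)/E^k_h$ and $t:=\langle A,I\rangle+\langle I,M/B\rangle$, then
\begin{align*}
t={}&\sum_{k=1}^r\sum_{m=1}^n\big(\theta_k(m-1,q_k(m)-1)-\theta_k(m-1,p_k(m)-1)\big)\\
&+\sum_{m=1}^n\theta_0(m-1,q_0(m)-1)-\sum_{m=1}^j\theta_0(m,w(m)).
\end{align*}
\end{lemma}

\begin{proof}
Let $I'\supseteq I$ be the saturated chain with the same central spaces. The quotient $J=I'/I$ vanishes at $o$. We can solve any equation $\partial h=z$ in $\cH(A,J)$ by moving along each leg toward the center, because the maps of $A$ within the legs are split injections. Thus $H^1(\cH(A,J))=0$. As $\cN(I')/\cN(I)$ is a quotient of $\cH(A,J)$, the chain $I'$ is unobstructed, so $I'=I$.

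Summing along the legs gives
\[
\langle A,I\rangle=\sum_{k=1}^r\sum_{m=1}^n\dim\big(I_{m-1}\cap E^k_{p_k(m)-1}\big)-\sum_{m=1}^j\theta_0(m,w(m)).
\]
Next, $\langle I,M/B\rangle$ is the sum over $m$ of the ordinary Euler forms of $I_{m-1}$ with $B_m/B_{m-1}$. The latter representation has dimension one at $o$ and at the vertices $(k,h)$ with $h\ge q_k(m)$, and is zero elsewhere. Hence
\[
\langle I,M/B\rangle=\sum_{m=1}^n\Big(\dim I_{m-1}-\sum_{k=0}^r\dim\big(I_{m-1}\cap E^k_{q_k(m)-1}\big)\Big).
\]
Adding the two identities gives the formula for $t$.
\end{proof}

\section{Counting points}\label{count-sect}

Let $\pr_m:V/E_{w(m)}\to\bA^{\iota_m}$ be the projection onto the coordinates $w(l)$ with $l<m$ and $w(l)>w(m)$. Let $b_m\in\bA^{\iota_m}$ be the vector with entries $b_{lm}$. Then \eqref{sys-eq} reads $\pr_m(v_m)=\epsilon_mb_m$.

\subsection{Finiteness}

The next lemma says that if only the right sides with $m>j$ are nonzero, then the equations already confine $F_j,\dots,F_n$ to a finite set.

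\begin{lemma}\label{finite-lem}
Work over an algebraically closed field of characteristic zero, with generic parameters, and fix $1\le j\le n$. Let $\cS_j$ be the set of pairs $(F,a)$ with $F\in X_w(E)\cap\bigcap_kX_{p_k}(E^k)$ that satisfy \eqref{hom-eq} along with
\[
F_m\in\Omega_m\quand \pr_m(v_m)=b_m\qquad\text{for all }m>j.
\]
Then $F_j\in\Omega_j$ on $\cS_j$, and the tuple $(a,F_j,\dots,F_n)$ takes only finitely many values on $\cS_j$.
\end{lemma}

\begin{proof}
We may fix the positions $q=q_0\le w$ and $q_k\le p_k$ of $F$. By hypothesis, $\{q(1),\dots,q(m)\}=\{w(1),\dots,w(m)\}$ for all $m>j$. Let $\cY$ be an irreducible component of the variety of pairs $(F,a)$ that have these positions and satisfy \eqref{hom-eq}. Set $L:=\sum_{m>j}\iota_m$, and map $\cY\to\bA^L$ by $(F,a)\mapsto(\pr_m(v_m))_{m>j}$. The numbers $b_{lm}$ are algebraically independent over a field of definition of $\cY$. So $\cY$ meets $\cS_j$ only if this map is dominant, and we assume that it is.

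Choose a general point $(F,a)\in\cY$, and let $I$ be a maximal unobstructed intermediate chain there. Let $D$ be the set of flags $F'$ that have the same positions as $F$ and satisfy $I_i\subseteq F'_i$ for all $i$. Since $a^k_i\in I_i$, each pair $(F',a)$ with $F'\in D$ satisfies \eqref{hom-eq}. Thus $D\times\{a\}$ lies in $\cY$ near our point. Proposition~\ref{dim-prop} gives
\begin{equation}\label{fiber-eq}
\dim\cY-\dim_FD\le t.
\end{equation}
The map to $\bA^L$ is constant on $D\times\{a\}$, so $L\le t$.

We now bound $t$ from above using Lemma~\ref{star-lem}. The double sum there is at most zero by Lemma~\ref{bruhat-lem}. As $q(m)$ is not a level of $F_{m-1}\supseteq I_{m-1}$, we have $\theta_0(m-1,q(m)-1)=\theta_0(m-1,q(m))$. Therefore
\begin{equation}\label{chain-eq}
\begin{aligned}
t&\le\sum_{m=1}^n\theta_0(m-1,q(m))-\sum_{m\le j}\theta_0(m,w(m))\\
&\le\sum_{m=1}^n\theta_0(m,q(m))-\sum_{m\le j}\theta_0(m,w(m))\le\sum_{m>j}\theta_0(m,w(m))\le L.
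\end{aligned}
\end{equation}
The third step is Lemma~\ref{bruhat-lem} again. The last step holds because $I_m\subseteq F_m\in\Omega_m$ for $m>j$. We conclude that $t=L$, and that every step in \eqref{chain-eq} is an equality. In particular,
\begin{equation}\label{equal-eq}
\theta_0(m-1,q(m))=\theta_0(m,q(m))\quand\theta_0(m,w(m))=\iota_m\qquad\text{for all }m>j.
\end{equation}

Suppose $j<n$ and let $h:=q(j+1)$. We have $r_q(j,\cdot)\ge r_w(j,\cdot)$ and $r_q(j+1,\cdot)=r_w(j+1,\cdot)$, so $h\ge w(j+1)$. Assume that $h>w(j+1)$. By \eqref{equal-eq}, every level of $F_{j+1}$ exceeding $w(j+1)$ is a level of $I_{j+1}$. Thus $h$ is a level of $I_{j+1}$, but it is not a level of $I_j\subseteq F_j$. The equality case of Lemma~\ref{bruhat-lem} gives $r_q(j,h-1)=r_w(j,h-1)$. However,
\[r_q(j,h-1)=r_q(j+1,h-1)=r_w(j+1,h-1)=r_w(j,h-1)+1.\]
This contradiction shows that $q(j+1)=w(j+1)$, so $F_j\in\Omega_j$. The same conclusion is trivial if $j=n$.

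Now \eqref{equal-eq} says that $\theta_0(m-1,w(m))=\iota_m$ for all $m>j$. Each $F'\in D$ therefore satisfies
\[
F'_{m-1}=I_{m-1}+\big(F'_m\cap E_{w(m)-1}\big)\qquad\text{for all }m>j.
\]
Starting from $F'_n=V$, we see that $F'_j,\dots,F'_n$ are constant on $D$. By \eqref{fiber-eq}, the image of $\cY$ under $(F,a)\mapsto(a,F_j,\dots,F_n)$ has dimension at most $t=L$. This image has a finite fiber over the generic point $(b_m)_{m>j}$ of $\bA^L$.
\end{proof}

\subsection{Euler numbers}

\begin{theorem}\label{euler-thm}
The map $\Phi:N\to\cW$ is injective on every fiber. Its cokernel $\cQ$ is a vector bundle of rank $d$ on the smooth projective variety $R$ of dimension $d$, and
\[c^w_{u_1\cdots u_r}=\int_Rc_d(\cQ).\]
\end{theorem}

\begin{proof}
A vector $a$ in the kernel of $\Phi$ at any point of $R$ gives an element $(F,a)\in\cS_n$. So does every scalar multiple of $a$. Lemma~\ref{finite-lem} allows only finitely many values of $a$, so $a=0$. The formula now follows from Proposition~\ref{chern-prop}.
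\end{proof}

The bundle $\cW$ need not be globally generated, so we count zeros using sections defined on open subsets. Let $U_m\subseteq R$ be the open set where $F_i\in\Omega_i$ for all $i\ge m$. Then $U_1\subseteq\dots\subseteq U_n=R$, and we also set $U_{n+1}:=R$. On $U_m$ we have $W_m=F_m+E_{w(m)}$, since both sides have the same dimension. Hence $\pr_m$ trivializes $\cW_m$ on $U_m$. Let $\sigma_m$ be the image in $\cQ$ of the section of $\cW_m$ over $U_m$ that corresponds to $b_m$.

\begin{proof}[Proof of Theorem~\ref{main-thm}]
For $1\le j\le n$, let $Z_j$ be the zero scheme over $\KK_j$ of the section
\[\tau_j:=\sum_{m>j}\epsilon_m\sigma_m\]
of $\cQ$ on $U_{j+1}$. In particular $Z_n=R$. At a point of $Z_j$ there is a vector $a\in N$ with $v_m\in E_{w(m)}$ for $m\le j$ and $\pr_m(v_m)=\epsilon_mb_m$ for $m>j$. The parameters remain generic when $b_m$ is replaced by $\epsilon_mb_m$. So Lemma~\ref{finite-lem} shows that $Z_j\subseteq U_j$, and that $(F_j,\dots,F_n)$ takes finitely many values on $Z_j$. The locus in $R$ where this tuple takes one of these values is projective and contained in $U_j$. Hence $Z_j$ is projective.

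For an open and closed subset $Y\subseteq Z_j$, let $e(Y)$ be the degree of the part of the localized top Chern class of $\tau_j$ that is supported on $Y$ \cite[\S14.1]{Fulton}. Theorem~\ref{euler-thm} says that $e(Z_n)=c$.

Suppose $j\ge2$, and consider the zero scheme of $\tau_{j-1}=\tau_j+\epsilon_j\sigma_j$ on $U_j$ over the ring $\KK_j[\![\epsilon_j]\!]$. Its special fiber is $Z_j$, and extending scalars to $\KK_{j-1}$ gives $Z_{j-1}$. Since $Y$ is proper and the ring is complete, $Y$ is the special fiber of an open and closed subscheme that is proper over this ring \cite[\S5.5]{EGA}. The $\KK_{j-1}$-points of this subscheme form the open and closed set
\[
Y':=\Big\{x\in Z_{j-1}:\lim_{\epsilon_j\to0}x\in Y\Big\}.
\]
Localized top Chern classes commute with specialization \cite[\S\S14.1 and 20.3]{Fulton}, so $e(Y')=e(Y)$. If we set $Y_n:=Z_n$ and $Y_{j-1}:=Y_j'$, then it follows that $e(Y_1)=c$.

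Because $\Phi$ embeds $N$ as a subbundle and $\iota_1=0$, the scheme $Z_1$ is isomorphic to a fiber of the map
\[N|_{U_1}\to\bA^{\ell(w)},\qquad a\mapsto(\pr_m(v_m))_m.\]
The source is smooth of dimension $\ell(w)$, and the fiber is taken over a generic point. So $Z_1$ is finite and reduced, and it lies over the dense open set $R^\circ$. Thus $Z_1$ is the set of solutions of \eqref{sys-eq}, and $c=e(Y_1)=|Y_1|$.

It remains to identify $Y_1$. For $x\in Z_1$, write $x^{(1)}:=x$ and $x^{(j)}:=\lim_{\epsilon_j\to0}x^{(j-1)}$. Then $x\in Y_1$ if and only if $x^{(j)}\in Z_j$ for all $j$. If this holds, then $x$ is tame since $Z_j\subseteq U_j$. Conversely, suppose $x$ is tame. Each $\Omega_m$ is open in its closure, so the condition that $F_m\in\Omega_m$ at $x^{(m)}$ implies the same condition at $x^{(j)}$ for all $j\le m$. Hence $x^{(j)}\in U_j$ for all $j$. Taking limits in the equations shows by induction that $x^{(j)}\in Z_j$.
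\end{proof}

\subsection{A Jacobian criterion}

Tameness can be ignored if one wants only an upper bound, and the total number of solutions is the degree of an explicit map.

For $p\in S_n$, the cell $X^\circ_p(E)$ is parametrized by the matrices whose $l$th column has a $1$ in row $p(l)$, free entries in the rows $p(m)<p(l)$ with $m>l$, and zeros elsewhere. Let $g$ be such a matrix for $w$ and let $g_k$ be such a matrix for $p_k^{-1}$. Put $F=gE$ and $E^k=gg_kE$. Each $F_i\cap E^k_h$ is then spanned by some of the columns of $gg_k$, and we use these to give coordinates to $a^k_i$. In this way, the tuples $(E^1,\dots,E^r,\lambda,F,a)$ in which $(F,a)$ is a decorated flag form an affine space $\mathcal T$. Define
\[
\Theta:\mathcal T\to\Fl^r\times\{\lambda\}\times\bA^{\ell(w)}\qquad\text{by}\qquad \Theta=\big(E^1,\dots,E^r,\lambda,(\pr_m(v_m))_m\big),
\]
where $\{\lambda\}$ is the affine space of the coefficients $\lambda^k_{im}$. The source and target have the same dimension. We set $\deg\Theta:=0$ if $\Theta$ is not dominant.

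The differential of the flag $E^k$ is the strictly lower triangular part of $(gg_k)^{-1}\mathrm d(gg_k)$, and $\det(gg_k)=\pm1$. So the Jacobian matrix of $\Theta$ has $O(rn^2)$ rows, and its entries are integer polynomials of degree $O(n)$ that can be evaluated in polynomial time. Let $\mathsf J$ be its determinant.

\begin{corollary}\label{jac-cor}
Let $u_1,\dots,u_r,w\in S_n$.
\begin{enumerate}
\item[(a)] We have $0\le c^w_{u_1\cdots u_r}\le\deg\Theta$. In particular, if $\mathsf J=0$ then $c^w_{u_1\cdots u_r}=0$.
\item[(b)] If $d=0$ or $w$ is $312$-avoiding, then $c^w_{u_1\cdots u_r}=\deg\Theta$. In this case $c^w_{u_1\cdots u_r}\ne0$ if and only if $\mathsf J\ne0$, and deciding whether this holds is in $\mathsf{RP}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The solutions of \eqref{sys-eq} form a generic fiber of $\Theta$, and in characteristic zero $\Theta$ is dominant if and only if $\mathsf J\ne0$. Thus (a) follows from Theorem~\ref{main-thm}.

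If $d=0$ then $R=R^\circ$ is finite and $\Phi$ is an isomorphism, so there are exactly $|R|=c$ solutions. Suppose instead that $w$ avoids $312$. Then the values $w(l)>w(m)$ with $l<m$ are $w(m)+1,\dots,w(m)+\iota_m$. Hence $W_m=E_{w(m)+\iota_m}$ on $R^\circ$, and therefore on all of $R$. So $\cW$ is a trivial bundle, and $\tau_1$ extends to a generic global section of $\cQ$ coming from $\cW$. Its zeros are reduced and lie in $R^\circ$. They are the solutions of \eqref{sys-eq}, and by Theorem~\ref{euler-thm} there are $c$ of them.

Finally, one can test whether $\mathsf J\ne0$ by evaluating it at a random integer point \cite{Schwartz}.
\end{proof}

Part (b) applies in particular to $w=w_0$, with arbitrary factors and in every degree $d$. Example~\ref{wild-ex} shows that the bound in (a) can be strict.

\subsection{Open problems}

Two questions remain after Theorem~\ref{main-thm}. The first asks for an efficient way to recognize tame solutions.

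\begin{problem}
Decide whether the nonvanishing of $c^w_{u_1\cdots u_r}$ is in $\mathsf{NP}$, or in $\mathsf{RP}$, for arbitrary $w$.
\end{problem}

The substitution in Section~\ref{chern-sect} works because every root in type A has the form $e_i-e_j$. In the other classical types, the substitution $1+y_i=(1+x_i)/(1-x_i)$ is a natural replacement, but it introduces powers of two and a virtual bundle of larger rank.

\begin{problem}
Extend Theorems~\ref{main-thm} and \ref{euler-thm} to isotropic flag varieties. This would include the product and coproduct constants of the $K$-theoretic Schur $P$- and $Q$-functions studied in \cite{M1}.
\end{problem}

\end{document}
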